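\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Wormholes And Large Distance Solutions\\ In Scalar-Torsion Theories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the scalar-torsion theory with derivative coupling $\xi T(\partial\phi)^2$ has wormholes with a non-phantom scalar field. For the diagonal vielbein we determine every large distance behavior allowed by the corrected master equation. We prove that a wormhole exists if and only if $2\xi\kappa^2\nu^2>1$, where $\nu$ is the scalar gradient; it is then unique, but geodesically incomplete. A spherically symmetric vielbein gives geodesically complete wormholes. We find an exact asymptotically AdS family for the hyperbolic potential. For every $\xi>0$ and suitable smooth potentials, we also construct asymptotically flat wormholes of positive mass whose effective gravitational coupling and effective kinetic coefficient are positive everywhere.
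\end{abstract}

\section{Master Equation}

We work with the action of Kofinas, Papantonopoulos and Saridakis \cite{KPS},
\begin{equation}\label{action}
S=-\int d^4x\,e\left[\frac{T}{2\kappa^2}+\Big(\frac12-\xi T\Big)X+V(\phi)\right],\qquad X\equiv\partial_\mu\phi\,\partial^\mu\phi ,
\end{equation}
with $\xi\neq0$. Its vielbein equation, eq.~(2.18) of \cite{KPS}, can be written as
\begin{gather}
F\,G_\mu{}^\nu-2S_\mu{}^{\rho\nu}\partial_\rho F=\kappa^2\Big[\lambda\,\partial_\mu\phi\,\partial^\nu\phi-\Big(\frac X2+V\Big)\delta_\mu^\nu\Big],\label{field}\\
F\equiv1-2\xi\kappa^2X,\qquad\lambda\equiv1-2\xi T ,\nonumber
\end{gather}
where $S_\mu{}^{\rho\nu}$ is the superpotential. Thus $\kappa^2/F$ is the effective gravitational coupling and $\lambda$ is the effective kinetic coefficient. By diffeomorphism invariance, \eqref{field} implies the scalar equation $\nabla_\mu(\lambda\partial^\mu\phi)=dV/d\phi$ wherever $d\phi\ne0$.

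We take $\phi=\phi(r)$ and
\begin{equation}
ds^2=-N^2dt^2+dr^2+R^2d\Omega^2,\qquad N(r),R(r)>0 .
\end{equation}
An \emph{end} is a solution on a half-line $r\geq r_0$. A \emph{wormhole} is a solution for all $r\in\mathbb R$ in which $R$ has a local minimum, the throat. Along a geodesic of energy $E$ we have $\dot t=E/N^2$ and $\dot r^2\le1+E^2/N^2$. Hence a wormhole is geodesically complete if $N$ and $R$ are bounded away from zero. We define
\begin{equation}
y=\frac{R'}R,\quad n=\frac{N'}N,\quad w=\frac1{R^2},\quad z=y+2n,\quad P=y-n,\quad\theta=2y+n ,
\end{equation}
so that $\theta+P=3y$, $\theta-P=z$ and
\begin{equation}\label{G}
G_t{}^t=2y'+3y^2-w,\quad G_r{}^r=yz-w,\quad G_\vartheta{}^\vartheta=n'+y'+n^2+ny+y^2 .
\end{equation}

For the diagonal vielbein $T=-2yz$, and the off-diagonal equation forces a nontrivial scalar to be $\phi=\nu r$ with $\nu\neq0$ \cite{KPS}. Put $\Xi=\xi\kappa^2\nu^2$. If $\Xi=\frac12$, then $F=0$ and \eqref{field} gives $4\xi yz=-1$, so there is no throat. Otherwise we set
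\begin{equation}
\mu=\frac{1-6\Xi}{1-2\Xi},\qquad m=\frac{\kappa^2\nu^2}{1-2\Xi},\qquad\mu-1=-4\xi m\neq0 .
\end{equation}
The differences of the components of \eqref{field} do not contain $V$. They give
\begin{equation}\label{sys}
\begin{aligned}
2y'&=-3y^2+\mu yz-m ,\\
2z'&=-z^2+3\mu yz-3m-4w,\qquad w'=-2yw ,
\end{aligned}
\end{equation}
and the remaining equation is
\begin{equation}\label{V}
V=\frac{\nu^2}2+\frac{1-2\Xi}{\kappa^2}\,(w-\mu yz).
\end{equation}
Statements about \eqref{sys} therefore cover all potentials at once. We shall also use its consequences
\begin{align}
2y'&=3(\mu-1)y^2-2\mu yP-m,\label{y}\\
P'&=w-\theta P,\label{P}\\
2\theta'&=(\mu-1)\theta^2-(\mu+1)P^2-3m-2w.\label{theta}
\end{align}
Equation \eqref{P} is the relation $G_t{}^t=G_\vartheta{}^\vartheta$, familiar from minimally coupled scalars \cite{Bronnikov}.

Where $y\ne0$, let $x=\ln R$, $Y=y^2$ and $\Sigma=dY/dx+3Y+m$. Then $\Sigma=\mu yz$ and
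\begin{equation}\label{master}
2\mu Y\frac{d\Sigma}{dx}=\mu\Sigma\frac{dY}{dx}-\Sigma^2+\mu^2Y\big[3(\Sigma-m)-4e^{-2x}\big].
\end{equation}
This is the master equation of Yaqin and Gunara \cite{YG} with $\varsigma=+1$, our $Y$ being $\nu^2$ times theirs. It holds for both signs of $yz$. It is singular at a throat, while \eqref{sys} is regular there.

Ref.~\cite{YG} corrected the master equation used in \cite{KPS,Kofinas} and expanded $Y$ about a constant. With one integration constant set to zero, it also excluded the wormhole-like solution of \cite{KPS} for the hyperbolic potential $V=\alpha R^{-2}+\beta$. The later works \cite{Gunara,Mulyanto} keep the diagonal ansatz and the assumption that $Y$ has a limit, and the published version of \cite{Gunara} concludes against wormholes in $D\ge4$. Wormholes have been obtained for non-derivative couplings to torsion \cite{Bahamonde} and for the derivative coupling to the Einstein tensor \cite{KS}, but we know of none for \eqref{action}. Sections \ref{large} and \ref{diag} settle the question for the diagonal vielbein.

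In Sections \ref{hyp} and \ref{flat} we use instead the static spherically symmetric vielbein \cite{TB,HJKP}. Let $k^i$ be the Cartesian coordinates on the unit sphere, $\hat\nabla$ its gradient, and $\star$ the rotation by $\pi/2$ of its tangent planes. For a boost $\chi(r)$ and an angle $\psi(r)$,
\begin{equation}\label{frame}
\begin{gathered}
e_0=\frac{\cosh\chi}{N}\partial_t+\sinh\chi\,\partial_r,\qquad v=\frac{\sinh\chi}{N}\partial_t+\cosh\chi\,\partial_r,\\
e_i=k^iv+R^{-1}(\cos\psi+\sin\psi\,\star)\hat\nabla k^i .
\end{gathered}
\end{equation}
This frame is smooth on the whole sphere. To find $T$ we use $T=-\mathcal R-2\nabla\cdot W$, where $\mathcal R$ is the Ricci scalar and $W=\eta^{ab}(\nabla\cdot e_a)e_b$. Since $\nabla\cdot e_i=k^i(\nabla\cdot v-2\cos\psi/R)$, the vector $W$ has no angular part and $W^r=\theta-2C/R$, with $C\equiv\cos\psi\cosh\chi$. Hence
\begin{equation}\label{T}
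T=-2yz-2w+\frac{4(NRC)'}{NR^2}.
\end{equation}

\section{Solutions}

\subsection{Solutions At Large Distances}\label{large}

We classify the ends of \eqref{sys} without assuming any expansion. If instead $R\to\infty$ at finite $r$, then $R''/R$ and hence the Kretschmann scalar are unbounded. We repeatedly use the fact that neither $f'\geq c(1+f^2)$, nor $f'\ge cf^2$ with $f>0$, can hold on a half-line when $c>0$.

By \eqref{P}, the function $p=R^3P$ obeys
\begin{equation}\label{p}
p'=R+p^2/R^3\geq|p|^{1/2}.
\end{equation}
On an end, $p$ therefore becomes positive and stays so. If $R$ were bounded, $p$ would blow up. Moreover $y$ has at most one zero, because $y'=-m/2$ at each zero. So on every end $w\to0$, and $y>0$, $P>0$ for large $r$. We restrict to such $r$ and distinguish four cases.

\medskip\noindent\textbf{Case $\Xi<0$.} Here $\mu>1$ and $m>0$. If $z\leq0$ at some point, then $2z'\le-z^2-3m$ from there on, which is impossible. Thus $z>0$. With $y_0^2=-1/(12\xi)$, \eqref{y} reads
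\[
2y'=3(\mu-1)(y^2-y_0^2)-2\mu yP .
\]
If $y\le y_0$ at some point, $y$ would reach zero, so $y>y_0$. Then $\theta>3y_0/2$, and \eqref{P} gives $P\to0$. If $y\geq y_0+\epsilon$ at a sufficiently distant point, then $y'\ge cy^2$ from there on. Hence $y\to y_0$.

\medskip\noindent\textbf{Case $0<\Xi\le\frac14$.} Here $-1\le\mu<1$ and $m>0$. Equation \eqref{theta} gives $2\theta'\le-(1-\mu)\theta^2-3m$, so there is no end.

\medskip\noindent\textbf{Case $\frac14<\Xi<\frac12$.} Here $\mu<-1$ and $\xi>0$. In terms of $\lambda=1+4\xi yz$,
\begin{equation}
\theta'=-\theta^2+\frac{3[(\mu+1)\lambda-2]}{8\xi}-w,\qquad\lambda'=(\mu-1)\theta\lambda-8\xi yw .
\end{equation}
By the first equation, every end contains a point $r_0$ with $y>0$ and $\lambda<0$. Now start from any such point. By the second equation both inequalities persist. They imply $P>0$ and $P^2-\theta^2>3/(4\xi)$, so that
\[
3y=\frac{P^2-\theta^2}{P-\theta}>\frac{3}{8\xi P},\qquad\frac wP<-4\xi w' .
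\]
The positive function $I=-\lambda P^{\mu-1}$ satisfies
\begin{equation}\label{level}
I'=(\mu-1)\frac wP I-4\xi w'P^{\mu-1},\qquad\theta^2=P^2-\frac3{4\xi}\big(1+IP^{1-\mu}\big).
\end{equation}
The coefficients in the first equation are bounded by a constant times $|w'|$. So $I$ stays between positive constants and its total variation is $O(w(r_0))$. Since $1-\mu>2$, the second equation then bounds $P$ and $\theta$. The solution is therefore an end, with $y$ bounded below and $I\to I_\infty>0$. Also $(\ln NR^2P)'=w/P$ is integrable, so $NR^2$ stays between positive constants.

For fixed $I$, the expression for $\theta^2$ has a single critical point in $P>0$, a maximum. The level set $I=I_\infty$ in the plane $w=0$ is thus either the equilibrium
\begin{equation}\label{star}
\theta=0,\qquad P=3y_*,\qquad y_*^2=-\frac{m}{3(\mu+1)}=\frac{\kappa^2\nu^2}{6(4\Xi-1)},
\end{equation}
or a periodic orbit around it, and it is the limit set of the solution. Periodic limits occur for an open set of data: start on a closed level curve with $w(r_0)$ small.

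\medskip\noindent\textbf{Case $\Xi>\frac12$.} Here $\mu>3$ and $m<0$. With $z_*=\sqrt{3|m|}$ we have $2z'=z_*^2-z^2+3\mu yz-4w$. For $y>0$, each of the conditions
\begin{equation}\label{escape}
(-)\quad z<-z_* ,\qquad\qquad(+)\quad z>0\ \text{ and }\ 4w<z_*^2
\end{equation}
persists once it holds. Neither can hold on an end. Under $(-)$ we get $z'\le-cz^2$. Under $(+)$, $z$ and hence $\theta$ are bounded below by a positive constant. Then $P\to0$, and \eqref{y} eventually gives $y'\geq c(1+y^2)$.

So $-z_*\le z\le0$ for large $r$, and
\[
|m|-3y^2-\mu z_*y\le2y'\le|m|-3y^2 .
\]
Thus $y$ and $P$ stay between positive constants, and the limit set is a compact invariant subset of $\{w=0,\,P>0\}$. Where $P$ attains its maximum on this set, $\theta=0$ and $\theta'\geq0$, so $(\mu+1)P^2\le3|m|$ by \eqref{theta}. At its minimum the reverse inequality holds. The limit set is therefore the point \eqref{star}.

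\medskip
It remains to find the rates. Linearizing \eqref{sys} with $x$ as the variable, we obtain the exponents
\begin{equation}\label{exp}
-2,\ -3,\ 3(\mu-1)\quad\text{at }y_0,\qquad\qquad-2,\ \pm3\sqrt{1+\mu}\quad\text{at }y_* .
\end{equation}
They differ from those in \cite{YG}, whose linearized equation omits the terms of the master equation containing $1/Y$. For $\Xi<0$ and $\Xi>\frac12$ the equilibrium is hyperbolic, and the ends are the orbits with $w>0$ on its stable manifold. Expanding there, we arrive at the following result.

\medskip\noindent\emph{For any potential, an end of \eqref{sys} has one of the following forms:}
\begin{equation}\label{table}
\begin{array}{lll}
\Xi<0:&N\sim R,&Y=y_0^2+\dfrac{2\mu}{(3\mu-1)R^2}+\dfrac c{R^3}+O(R^{-4}),\\[3mm]
\frac14<\Xi<\frac12:&N\asymp R^{-2},&Y\to y_*^2\ \text{ or $Y$ oscillates without a limit},\\[2mm]
\Xi>\frac12:&N\sim R^{-2},&Y=y_*^2+\dfrac{2\mu}{(9\mu+5)R^2}+O(R^{-4}).
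\end{array}
\end{equation}
\emph{Ends exist in each of these ranges, and there are none for $0<\Xi\le\frac14$. In particular, they are asymptotically AdS exactly when $\xi<0$.}

\subsection{Wormhole Solutions Of The Master Equation}\label{diag}

At a throat $y'=-m/2$, so a wormhole needs $m<0$, that is $\Xi>\frac12$. We assume this and consider the data $y=z=0$, $w=w_0>0$ at $r=0$. The solution is symmetric under $r\to-r$, and $y>0$ for $r>0$.

Let $\mathcal S_\pm$ be the set of $w_0$ for which condition $(\pm)$ of \eqref{escape} holds at some $r>0$. These sets are open and disjoint. If $4w_0<z_*^2$, then $z'(0)>0$ and $w_0\in\mathcal S_+$. For large $w_0$ we measure lengths in units of $w_0^{-1/2}$, which replaces $m$ by $m/w_0$. The limiting solution is $y=0$, $w=1$, $z=-2\tan r$, while $z_*\to0$. So large $w_0$ lie in $\mathcal S_-$. Since the half-line is connected, some $w_0$ lies in neither set.

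For this $w_0$ we have $z\geq-z_*$ for $r>0$. We also have $z\le0$ there. Indeed, if $z(r_1)>0$, then $z'\geq0$ and hence $4w\le z_*^2$ at the last zero of $z$ before $r_1$. As $w$ strictly decreases, $(+)$ would hold at $r_1$. It follows that $3y^2\le|m|$. The solution is bounded, so it exists for all $r$ and is a wormhole. Its throat radius obeys $R_0^2\le4/z_*^2<8\xi/3$.

For uniqueness, take two ends starting from throats at $r=0$, with $P_2(0)\geq0$. The differences $\Delta=(y_1-y_2,\,P_2-P_1,\,w_2-w_1)$ satisfy
\begin{equation}
\begin{aligned}
\Delta_1'&=\big[\tfrac32(\mu-1)(y_1+y_2)-\mu P_1\big]\Delta_1+\mu y_2\Delta_2,\\
\Delta_2'&=3P_2\Delta_1+(P_1+P_2-3y_1)\Delta_2+\Delta_3,\\
\Delta_3'&=2w_1\Delta_1-2y_2\Delta_3 .
\end{aligned}
\end{equation}
All off-diagonal coefficients are nonnegative for $r\ge0$, since $P_2\geq0$ by \eqref{p}. Suppose that $\Delta(0)\neq0$ has nonnegative components. Then they remain nonnegative, and $\Delta_2>0$ for $r>0$. Both ends converge to \eqref{star}, so
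\[
(\Delta_1+\Delta_2)'\geq\big(6y_*+o(1)\big)\Delta_1+\big((\mu+3)y_*+o(1)\big)\Delta_2 .
\]
This contradicts $\Delta\to0$. Applied to a wormhole and its mirror image, the argument shows that $P=0$ at the throat. Applied next to two wormholes, it shows that their throat radii agree.

The curvature components in the static frame are polynomials in $y,z,w$, so they are bounded. On the other hand, the affine length $\int N\,dr$ of a radial light ray is finite by \eqref{table}. We have thus shown the following.

\medskip\noindent\emph{With the diagonal vielbein, a wormhole exists for some potential if and only if $2\xi\kappa^2\nu^2>1$. For given $\xi,\kappa,\nu$, the wormhole and its potential \eqref{V} are unique up to rescaling $t$ and shifting $r$ and $\phi$. It is reflection symmetric and has bounded curvature invariants, but it is null geodesically incomplete.}

\subsection{Wormhole Solutions For Hyperbolic Potential}\label{hyp}

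We turn to $V=\alpha R^{-2}+\beta$, first with the diagonal vielbein. By \eqref{V}, $\Sigma=Aw+\Sigma_0$ with constant $A$ and $\Sigma_0$. Hence
\[
Y=c_1R^{-3}+AR^{-2}+B,\qquad\Sigma_0=3B+m .
\]
The case $c_1=0$ is the one treated in \cite{YG}. For general $c_1$, the coefficients of $R^0$, $R^{-2}$, $R^{-3}$ and $R^{-4}$ in \eqref{master} give
\begin{equation}
\begin{gathered}
\Sigma_0^2=9\mu^2B^2,\qquad(\mu+1)A\Sigma_0=2\mu B\,[(3\mu+1)A-\mu],\\
\mu c_1(\Sigma_0-3\mu B)=0,\qquad A\,[(3\mu-1)(\mu+1)A-4\mu^2]=0 .
\end{gathered}
\end{equation}
Let $\mu\neq0$, so that $B\ne0$ because $m\neq0$. If $\Sigma_0=3\mu B$, then $(3\mu-1)A=2\mu$ and the last equation gives $\mu=1$, which is excluded. If $\Sigma_0=-3\mu B$, then $c_1=0$, $(9\mu+5)A=2\mu$ and $(3\mu+1)(5\mu+1)=0$. For both roots $A<0$ and $B=-m/(3\mu+3)<0$, contradicting $Y>0$. So, whatever $c_1$ is, this potential requires $\Xi=\frac16$. In that case $R^{3/2}\propto\cos(\sqrt{3m}\,r/2)$, which has no throat.

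The obstruction disappears for the vielbein \eqref{frame}. We keep $\phi=\nu r$ with $\Xi\neq\frac12$. Then $F$ is constant, and \eqref{field} is equivalent to
\begin{equation}\label{three}
(NR^2P)'=N,\qquad V=-\frac{\nu^2}2-\frac F{\kappa^2}G_t{}^t,\qquad m\lambda=-2(y'+yP).
\end{equation}
These equations resemble those of mimetic gravity, where wormholes were found by prescribing the spatial metric \cite{MSVZ}. Here $\lambda$ is not a Lagrange multiplier, but we can adjust it through the frame, as is done for $T$ in \cite{FF,TB}. We take
\begin{equation}\label{exact}
\begin{gathered}
R=R_0\cosh\frac r\ell,\qquad N=\omega\cos(\omega\zeta+\delta)+\tan\zeta\,\sin(\omega\zeta+\delta),\\
\zeta=\arctan\sinh\frac r\ell,\qquad\omega^2=1+\frac{\ell^2}{R_0^2}.
\end{gathered}
\end{equation}
Using $\zeta'=\cos\zeta/\ell$, we find
\begin{equation}\label{Ncos}
\frac{d(N\cos\zeta)}{d\zeta}=(1-\omega^2)\cos\zeta\,\sin(\omega\zeta+\delta),\qquad NR^2P=\frac{\ell\sin(\omega\zeta+\delta)}{\cos\zeta}.
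\end{equation}
Differentiating the last expression verifies the first equation in \eqref{three}. The second becomes
\begin{equation}\label{Vhyp}
V(\phi)=-\frac{\nu^2}2+\frac{1-2\Xi}{\kappa^2\ell^2}\left[\frac{\omega^2}{\cosh^2(\phi/\nu\ell)}-3\right],
\end{equation}
which has the form $\alpha R^{-2}+\beta$. By \eqref{T}, the third holds if
\begin{equation}\label{C}
C=\frac1{2NR}\int_0^rNR^2\left[\frac1{4\xi}+\frac{y'+yP}{2\xi m}+yz+w\right]dr .
\end{equation}
This is realized by the smooth functions defined by $\sinh\chi=\cot\psi=C$, $0<\psi<\pi$.

It remains to check that $N>0$. Suppose that $1<\omega<2$ and $|\delta|<(2-\omega)\pi/2$, so that $|\omega\zeta+\delta|<\pi$. By \eqref{Ncos}, $N\cos\zeta$ is then smallest at one of the endpoints $\zeta=\pm\pi/2$, where it equals $\sin(\omega\pi/2\pm\delta)>0$. So $N/R$ is bounded below and has positive limits at both ends.

\medskip\noindent\emph{For every $\xi\neq0$, $\Xi\neq\frac12$, $0<\ell<\sqrt3R_0$ and $|\delta|<(2-\omega)\pi/2$, equations \eqref{exact}--\eqref{C} give an exact, geodesically complete wormhole with the hyperbolic potential and two asymptotically AdS ends.}

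\medskip
If $\xi<0$ and $\ell^2=-12\xi$, which is the AdS radius in \eqref{table}, the bracket in \eqref{C} is $O(R^{-2})$. The boost then decays like $1/R$ at both ends.

\subsection{Asymptotically Flat Wormhole Solutions}\label{flat}

For constant $X$, the last equation in \eqref{three} forces $F\lambda\le0$ at a throat. We now let $X$ vary in order to keep both $F$ and $\lambda$ positive. The idea is to alternate intervals on which only $F$ changes with intervals on which only the frame rotates.

We set $\chi=0$, so $C=\cos\psi$, and we allow $F'\neq0$ only where $C$ is locally constant and equal to $\pm1$. There the Levi-Civita and Weitzenb\"ock connections differ only in the components that mix $\partial_r$ with the other three directions. The difference is $\mathrm{diag}(n,h,h)$, with $h=y-C/R$. Consequently $-2S_\mu{}^{r\nu}=\mathrm{diag}(2h,0,n+h,n+h)$. With $u\equiv\kappa^2X$, the whole of \eqref{field} therefore reduces, for all $r$, to
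\begin{gather}
FG_t{}^t+2hF'=FG_\vartheta{}^\vartheta+(n+h)F'=-\tfrac12u-\kappa^2V,\nonumber\\
\kappa^2V=(\lambda-\tfrac12)u-F(yz-w).\label{Vflat}
\end{gather}
We use \eqref{Vflat} to define $V$. In the variables $H=F(R'-C)$ and $\Pi=Fn$, the other two equations become
\begin{equation}\label{ctrl}
\begin{aligned}
R'&=C+H/F,\\
H'&=\Pi R'-FC'-\tfrac12R\lambda u,\\
\Pi'&=F(y^2-w-n^2)-\tfrac12\lambda u,
\end{aligned}
\end{equation}
where $F=1-2\xi u$ and, by \eqref{T},
\begin{equation}\label{lam}
\lambda=1-\frac{8\xi C'}R+4\xi\Big[yz+w-\frac{2C(y+n)}R\Big].
\end{equation}
Subject to the rule above, the functions $u>0$ and $\psi$ are at our disposal.

The scaling $g_{\mu\nu}\to c^2g_{\mu\nu}$, $\xi\to c^2\xi$, $V\to V/c^2$ maps solutions to solutions and preserves $F$ and $\lambda$. It is thus enough to take $R(0)=1$ and $\xi>0$ small. We impose $H(0)=\Pi(0)=0$, $N(0)=1$ and construct the solution for $r\geq0$ in three steps.

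\medskip\noindent\textbf{Step 1: the throat.} Put $r=8\xi\sigma$ with $0\le\sigma\le L$, and
\[
u=\xi+\frac{1-f(\sigma)}{2\xi},\qquad\text{so that}\qquad F=f-2\xi^2 .
\]
Given $\epsilon>0$, we choose smooth functions $f(\sigma)$ and $\psi(\sigma)$, independent of $\xi$ and constant near $\sigma=L$, on four consecutive intervals:
\begin{center}
\begin{tabular}{cccc}
interval&length&$f$&$C=\cos\psi$\\\hline
1&$1$&$1$&falls from $0$ to $-1$\\
2&$\epsilon$&falls from $1$ to $1/4$&$-1$\\
3&$2+\epsilon$&$1/4$&rises from $-1$ to $1$\\
4&$\epsilon$&rises from $1/4$ to $1$&$1$
\end{tabular}
\end{center}
Near $\sigma=0$ we take $\psi-\pi/2$ linear. We also require $dC/d\sigma<1$, which is possible because the third interval is longer than $2$.

Written in the variable $\sigma$, the system \eqref{ctrl} is smooth in $\xi$ at $\xi=0$. There it reduces to
\begin{equation}
\begin{gathered}
R=1,\qquad\lambda=1-\frac{dC}{d\sigma}>0,\\
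\frac{dH}{d\sigma}=-f\frac{dC}{d\sigma}-2(1-f)\lambda,\qquad\frac{d\Pi}{d\sigma}=-2(1-f)\lambda .
\end{gathered}
\end{equation}
The integral of $\lambda$ over each of the last three intervals is $\epsilon$, and $-\int f\,dC=1-\frac12=\frac12$. By continuous dependence, for fixed $\epsilon$ and small $\xi$ the solution exists on $[0,L]$, with $\lambda>0$ and $F\geq\frac15$. As $\xi\to0$, its values at $\sigma=L$ tend to
\begin{equation}\label{exit}
R=1,\qquad R'=\tfrac32+O(\epsilon),\qquad n=O(\epsilon).
\end{equation}

\medskip\noindent\textbf{Step 2: switching off the potential.} From now on $C=1$. At $\xi=0$, the condition $V=0$ in \eqref{Vflat} reads $u=2(yz-w)$. By the implicit function theorem, for small $\xi$ it has a smooth solution $u=U(R,H,\Pi;\xi)$ on any given compact set with $R>0$. We choose
\[
u=(1-\eta)\,\xi+\eta\,U ,
\]
where $\eta(r)$ rises smoothly from $0$ for $r\le r_1$ to $1$ for $r\geq r_2$. Then \eqref{ctrl} is again smooth in $\xi$ at $\xi=0$, now in the variable $r$.

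Consider first $\xi=0$ and the data \eqref{exit} with $\epsilon=0$. At $r=0$ we have $n'=yz-w=\frac54$. We can therefore fix a small $r_1>0$ such that $R'>0$ on $[0,r_1]$ and
\begin{equation}\label{open}
R'>0,\qquad n>0,\qquad yz-w>0
\end{equation}
at $r_1$. The right side of \eqref{ctrl} is locally bounded uniformly in $0\le\eta\le1$. So \eqref{open} holds on $[r_1,r_2]$ if we fix $r_2$ close to $r_1$. These are open conditions. They persist when we fix a small $\epsilon>0$, and then for all small $\xi$. In particular $u>0$, while $F$ and $\lambda$ are close to $1$. The solution continues a little beyond $r_2$, with $V=0$.

\medskip\noindent\textbf{Step 3: infinity.} For $r\geq r_2$ we introduce
\[
\tau=1/R,\quad a=R(R'-1),\quad b=R^2n,\quad Q=R^4u,\quad M=FR^2N' ,
\]
so that $F=1-2\xi\tau^4Q$ and $\lambda=1+4\xi\tau^4a(a+2b)$. The definition of $M$, the scalar equation and the condition $V=0$ give
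\begin{equation}\label{alg}
\begin{gathered}
FNb=M,\qquad N^2\lambda^2Q=J^2,\\
F\big[2a+a^2\tau+2b(1+a\tau)\big]=\tau(\lambda-\tfrac12)Q,
\end{gathered}
\end{equation}
with a constant $J>0$. Moreover, \eqref{ctrl} and $V=0$ give $M'=\frac12NR^2(\lambda-1)u$. Hence
\begin{equation}\label{ext}
\frac{dN}{d\tau}=-\frac{Nb}{1+a\tau},\qquad\frac{dM}{d\tau}=-\frac{N(\lambda-1)Q}{2(1+a\tau)} .
\end{equation}

At $\xi=0$ this describes the massless scalar solution \cite{JNW}. By \eqref{open}, $M$ is then a positive constant and
\[
b=\frac MN,\qquad Q=\frac{J^2}{N^2},\qquad1+a\tau=\sqrt{1+\tau^2(b^2+Q/2)}-b\tau .
\]
As $\tau$ decreases, $N$ increases. So $b$ and $Q$ stay bounded, $1+a\tau$ stays away from zero, and the solution reaches $\tau=0$ with finite $N$ and $a$. Along it, the Jacobian of \eqref{alg} with respect to $(b,Q,a)$ is triangular, with determinant $2N^3(1+a\tau+b\tau)>0$.

Thus \eqref{alg} and \eqref{ext} form a regular analytic system near this compact orbit. For small $\xi$, the solution with the data of Step 2 also reaches $\tau=0$, with $R',b,Q>0$ and with $F,\lambda$ close to $1$. It satisfies all the field equations just beyond $r_2$, and hence, by analyticity, for all $r\geq r_2$. At $\tau=0$, \eqref{alg} gives $-a=b\equiv b_\infty>0$, so
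\begin{equation}
\frac N{N_\infty}=1-\frac{b_\infty}R+O(R^{-2}),\quad R'=1-\frac{b_\infty}R+O(R^{-2}),\quad\phi'=O(R^{-2}).
\end{equation}
The end is asymptotically flat, with mass $8\pi b_\infty/\kappa^2>0$.

\medskip
Finally, we extend $R,N,u$ to $r<0$ as even functions and $\psi-\pi/2$ as an odd function. The system \eqref{ctrl} is invariant under this reflection, so the extension is smooth. Since $u>0$, the function $\phi=\kappa^{-1}\int_0^r\sqrt u\,dr$ is a diffeomorphism of $\mathbb R$ onto a bounded interval. The function \eqref{Vflat} vanishes for $|r|\geq r_2$, so it defines a smooth potential $V(\phi)$ of compact support. Both $N$ and $R$ are bounded away from zero, and $\min R=1+O(\xi)$. Since $C=\pm1$ where $R'\to\pm1$, the frame is asymptotically Cartesian at both ends. Undoing the scaling, we reach our main conclusion.

\medskip\noindent\emph{For every $\xi>0$ there are smooth, even, compactly supported potentials for which \eqref{action} has a smooth, geodesically complete wormhole with two asymptotically flat ends of equal positive mass. The scalar tends to a constant at each end, and everywhere}
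\begin{equation}
1-2\xi\kappa^2X\geq\tfrac15,\qquad1-2\xi T\geq\text{const}>0 .
\end{equation}
\emph{The throat radius can be made arbitrarily large compared with $\sqrt\xi$.}

\medskip
As in \cite{KPS,YG}, the potential is obtained together with the solution, and here it takes negative values near the throat. The two inequalities concern the coefficients in \eqref{field}. They do not establish stability under perturbations, which we leave open.

\end{document}
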